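# All flows obtainable by dressing in two-dimensional hydrodynamics of an incompressible fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find every solution of the two-dimensional Euler or Navier–Stokes equations, in any domain, whose stream function is the sum of a background of constant vorticity and an eigenfunction of the Laplacian with a time-dependent eigenvalue. There are four families. In the whole plane we solve the same problem for any finite number of eigenvalues, provided the stream function has order of growth less than one. An example shows that this bound on the order is sharp.

## 1. Introduction

Many exact plane solutions of the Euler and Navier–Stokes (NS) equations rest on one observation: a flow whose stream function is an eigenfunction of the Laplacian does not interact with itself. This gives the vortex arrays of Taylor [1]. A uniform stream can be added, as in [2–4], and so can a rigid rotation; see [5], where curved surfaces are also treated. Plane waves on a linear flow go back to Kelvin [6] and to Craik and Criminale [7]. Superpositions of waves were studied in [8, 9], and the subject is surveyed in [10].

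Yurov and Yurova [11] proposed a general scheme of this kind, called dressing, in which an eigenfunction with a time-dependent eigenvalue is added to a potential flow. They proved that the sum is a solution if an overdetermined linear system is satisfied, and they gave examples. They did not determine which potential flows can be dressed, and they left open whether the chain of compatibility conditions terminates.

The closest converse result known to us is due to Elgindi, Hu and Šverák [12, Theorem 5.1]. A mean-zero plane Euler flow with finitely many Fourier modes is stationary, and its modes lie on a circle centered at the origin or on a line through the origin. Kishimoto and Yoneda [13] extended this to arbitrary finite sets of frequencies, to three dimensions, and to viscous fluids.

In this paper, we solve the system of [11] completely, with no boundary or growth conditions. We then classify dressings by several eigenfunctions, which may a priori interact. This extends the theorem of [12] from finitely many modes to arbitrary spectra on finitely many circles of varying radius, in the presence of a background flow. The flows in our lists are classical, or are elementary variants of classical flows. What is new is that the lists are complete.

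Section 2 treats one eigenvalue, and Sec. 3 contains examples. Several eigenvalues are considered in Sec. 4. The remaining questions are stated in Sec. 5.

## 2. Dressing of the two-dimensional Euler and Navier–Stokes equations

Write $\mathbf x=(x,y)$, $z=x+iy$, $r=|z|$, and $\{u,w\}=u_yw_x-u_xw_y$. A flow with velocity $(\Psi_y,-\Psi_x)$ and viscosity $\nu\ge0$ obeys

$$\partial_t\Delta\Psi+\{\Psi,\Delta\Psi\}=\nu\Delta^2\Psi. \tag{1}$$

Let $D$ be a connected open set and $I$ an open time interval. We consider smooth real functions

$$\Psi=\psi+F,\qquad \Delta\psi=\text{const},\qquad \Delta F=k(t)F, \tag{2}$$

and call $\psi$ the *seed*. In terms of $\theta=kF$, Eq. (1) becomes

$$\Delta\theta=k\theta,\qquad \theta_t+\{\psi,\theta\}=\nu k\theta. \tag{3}$$

For a harmonic seed, this is the system in Theorems 1 and 2 of [11].

Put $E(t)=\exp(\nu\int k\,dt)$. The function $\theta/E$ is analytic in $\mathbf x$ and constant along the trajectories of the seed. If it vanishes identically at one time, it therefore does so at all times. We exclude this case, so that $k(t)\ne0$ and $\theta(t)\not\equiv0$ for every $t$.

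Equation (1) is invariant under fixed rotations, the addition of functions of $t$, and the changes of frame

$$\Psi\mapsto\Psi(t,\mathbf x-\mathbf x_0(t))+\dot x_0y-\dot y_0x,\qquad \Psi\mapsto\Psi(t,e^{-i\Omega t}z)-\tfrac12\Omega r^2,$$

where $\Omega$ is constant. Flows related by these transformations are called *equivalent*. The domain moves with the frame.

**Theorem 1.** *The function (2) satisfies Eq. (1) on $I\times D$ if and only if it is equivalent to one of the following.*

*(I) An eigenfunction at rest:*
$$\psi=0,\qquad F=e^{\nu kt}F_0(\mathbf x),\qquad \Delta F_0=kF_0,\qquad k=\text{const},$$
*where $F_0$ is continued analytically along the motion of the domain.*

*(II) A plane wave in a strain. The seed is any harmonic quadratic form, with velocity $S(t)\mathbf x$, and*
$$F=\frac Ek\,\varphi(\mathbf n\cdot\mathbf x),\qquad \dot{\mathbf n}=-S\mathbf n,\qquad \varphi''=c\varphi,\qquad k=c|\mathbf n|^2 .$$

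*(III) A pattern in a strain with fixed axes:*
$$\psi=-\frac{\dot\lambda}{\lambda}xy,\qquad F=\frac Ek\,W(\lambda x,y/\lambda),\qquad k=a\lambda^2+b\lambda^{-2},$$
*where $\lambda=\lambda(t)>0$ and $W(\xi,\eta)$ satisfies $W_{\xi\xi}=aW$, $W_{\eta\eta}=bW$.*

*(IV) A circular flow around a point vortex:*
$$\psi=\Gamma(t)\ln r,\qquad F=e^{\nu kt}Z(r),\qquad Z''+Z'/r=kZ,\qquad k=\text{const}.$$

*Here $a,b,c$ are real constants.*

Sufficiency follows by substitution in (3). For necessity, we pass to a rotating frame in which $\Delta\psi=0$. Let $\partial=\partial/\partial z$ and $L=\Delta-k=4\partial\bar\partial-k$. The complex velocity $f=2i\partial\psi$ is holomorphic, and $\{\psi,\theta\}=2\operatorname{Re}(\bar f\,\partial\theta)$.

If $g$ is holomorphic and $Lw=0$, then $L(\bar gw)=4\overline{g'}\,\partial w$. Also $L\theta_t=\dot k\theta$. Applying $L$ repeatedly to the second equation in (3), we obtain

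$$\dot k\,\theta+8\operatorname{Re}\big(\overline{f'}\,\partial^2\theta\big)=0, \tag{4}$$

$$\operatorname{Re}\big(\overline{f^{(n)}}\,\partial^{n+1}\theta\big)=0,\qquad n\ge2. \tag{5}$$

Condition (4) appears in [11]. The next condition can be integrated.

**Lemma 1.** *Suppose that, at a fixed time, $L\theta=0$, condition (4) holds, condition (5) holds for $n=2$, and $f''\not\equiv0$. Then*
$$f=\frac{i\Gamma}{z-z_0}+\text{const}$$
*with real $\Gamma\neq0$, the function $\theta$ depends only on $|z-z_0|$, and $\dot k=0$.*

**Proof.** By analyticity it suffices to work in a small disc. Put $g=f''$ and $w=\partial^3\theta$. Since $\bar\partial^n\partial^n\theta=(k/4)^n\theta$, no $\partial^n\theta$ vanishes identically.

Suppose first that $g$ is constant. Applying $\partial^3$ to (5) gives $\bar g\,\partial^6\theta=-g(k/4)^3\theta$. Hence $\theta$ is a combination of six exponentials $\exp(\mu z+k\bar z/4\mu)$ with distinct $\mu\ne0$. These are independent over the polynomials. In (4), each is multiplied by a polynomial containing the nonzero term $4\bar g\mu^2\bar z$. Thus $\theta=0$, a contradiction.

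We may therefore use $\zeta=\ln g=\alpha+i\beta$ as a local coordinate. By (5), $w=i\rho g$ with $\rho$ real, and we may assume $\rho\ne0$. The equation $Lw=0$ reads

$$\rho_{\alpha\alpha}+\rho_{\beta\beta}+2\rho_\alpha+2i\rho_\beta=k\,|dz/d\zeta|^2\rho .$$

Its imaginary part gives $\rho_\beta=0$. Its real part then shows that the harmonic function $\ln|dz/d\zeta|$ depends only on $\alpha$. Hence $dz/d\zeta=Ce^{m\zeta}$ with $m$ real.

The real vector field $Y=\partial_\beta$ equals $A\partial+\bar A\bar\partial$, where $A=iCe^{m\zeta}$ and $dA/dz=im$. Consequently $Y\bar\partial=\bar\partial(Y+im)$. Since $Yw=iw$ and $\bar\partial^3w=(k/4)^3\theta$, we find

$$Y\theta=i(1+3m)\theta .$$

Both $\theta$ and $Y\theta$ are real, so $m=-1/3$ and $Y\theta=0$. Thus $Y$ generates rotations about a point $z_0$, which we take as the origin, and $g$ is a constant multiple of $z^{-3}$.

Write $\theta=\Theta(z\bar z)$, so that $\partial^n\theta=\bar z^n\Theta^{(n)}$. By (5), $g=2i\Gamma z^{-3}$ with $\Gamma$ real. Then $f'=-i\Gamma z^{-2}+d$, and (4) becomes $\dot k\Theta+8\Theta''\operatorname{Re}(dz^2)=0$. The dependence on the polar angle forces $d=0$, and then $\dot k=0$. ∎

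**Proof of Theorem 1.** Call a direction $e$ *separating* for $\theta$ if $\partial_e^2\theta$ is a constant multiple of $\theta$. Let $I_1$ be the set of times at which $f'$ is a nonzero constant. At such a time the velocity gradient of the seed is a symmetric traceless matrix $S\ne0$, and (4) reads
$$\dot k\theta+2\textstyle\sum S_{ij}\partial_i\partial_j\theta=0 .$$
Together with $L\theta=0$, this shows that both eigendirections of $S$ are separating. Passing to the limit, $\theta(t)$ has a separating direction for every $t$ in the closure $\bar I_1$ of $I_1$ in $I$.

A radial $\theta=\Theta(r^2)$ has no separating direction. Indeed, $\partial_e^2\theta=2\Theta'+4(e\cdot\mathbf x)^2\Theta''$ for a unit vector $e$, and $\Theta''\not\equiv0$.

*Case 1: $f''\equiv0$ at all times.* After a change of frame, the velocity of the seed is $S(t)\mathbf x$. If $S\equiv0$, we have family (I). Otherwise, choose $t_0\in I_1$ and take the eigendirections $e_1,e_2$ of $S(t_0)$ as coordinate axes. Both are separating, so $\theta_0=\theta(t_0)/E(t_0)$ is a sum of products of elementary functions of $x$ and of $y$, and extends to the plane. By (3) and analyticity,

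$$\theta(t,\mathbf x)=E(t)\,\theta_0(M^{-1}\mathbf x),\qquad \dot M=SM,\quad M(t_0)=1, \tag{6}$$

for all $t\in I$.

Suppose $\theta_0$ has a third separating direction. Then $\partial_i\partial_j\theta_0=C_{ij}\theta_0$ with a constant matrix $C$ of trace $k(t_0)\ne0$. Differentiation gives $C_{ij}\partial_l\theta_0=C_{il}\partial_j\theta_0$, so $\nabla\theta_0$ is everywhere parallel to a nonzero row of $C$. Thus $\theta_0$ depends on one linear form, and (6) gives family (II).

Suppose there is no third direction. By (6), the only separating directions of $\theta(t)$ are $Me_1$ and $Me_2$. These must be eigenvectors of $S(t)$ whenever $S(t)\neq0$, and they are trivially so when $S(t)=0$. Since $\dot M=SM$, their directions do not change. Hence $M=\operatorname{diag}(1/\lambda,\lambda)$, which gives family (III).

*Case 2: $f''\not\equiv0$ at some time $t_0$.* By Lemma 1, $\theta(t_0)$ is radial, so $t_0\notin\bar I_1$. Let $J$ be the component of $I\setminus\bar I_1$ containing $t_0$. At each time in $J$, the seed is either a uniform stream or the flow of Lemma 1. In both cases $\dot k=0$, and the rate of strain in the direction of $\nabla\theta$ vanishes. Hence both $\vartheta=\theta/E$ and $|\nabla\vartheta|$ are constant along trajectories of the seed for $t\in\bar J$.

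A relation $|\nabla\vartheta|=w(\vartheta)>0$, valid in a small disc, is therefore carried along by the seed. It says that the level lines are parallel. Their curvature,
$$\operatorname{div}\frac{\nabla\vartheta}{|\nabla\vartheta|}=\frac{k\vartheta}{w(\vartheta)}-w'(\vartheta),$$
is carried along as well, so concentric circles remain concentric circles. By analyticity, the set of times at which $\theta$ is radial is open and closed in $\bar J$. Thus $\theta$ is radial throughout $\bar J$. It follows that $\bar J$ does not meet $\bar I_1$, and so $J=I$.

The center of symmetry is smooth in $t$, being the center of curvature of a level line. In the frame attached to it, the seed is $\Gamma(t)\ln r$ plus a uniform stream $\mathbf U(t)$. By (3), $\mathbf U\cdot\nabla\theta$ is radial. Hence $\mathbf U=0$, and we have family (IV). ∎

**Remark 1.** A harmonic seed admits a nontrivial dressing if and only if either it is a polynomial of degree at most two at all times, or

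$$f=\frac{i\Gamma(t)}{z-z_0(t)}+\overline{\dot z_0(t)},\qquad \Gamma\ \text{real}. \tag{7}$$

In particular, none of the polynomial seeds of degree three or more listed in [11] can produce a flow with vorticity.

**Remark 2.** The chain (4), (5) terminates at its second member. If $f''\equiv0$, all conditions (5) are trivial. Otherwise, they all follow from the formulas of Lemma 1. Moreover, $F$ can be eliminated, since the criterion of Remark 1 involves only the seed. This answers the question in Remark 2 of [11].

**Remark 3.** It was also asked in [11] which Neumann data can be shared by a harmonic seed and its dressing. By Remark 1, such data belong at each instant to one of two explicit families, with four and five real parameters.

## 3. Examples of exact solutions

Viewed from a moving frame, family (I) contains
$$\Psi=Uy+Ce^{\nu kt}e^{m(x-Ut)}\sin ny,\qquad k=m^2-n^2 .$$
For $mU=\nu k$ this is the stationary flow of Kovasznay [2]. All examples with nonzero vorticity in [11] belong to families (I) and (II).

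Family (III) contains arrays of rectangular cells whose aspect ratio is an arbitrary function of time. For $a=0$, $b=-1$ it also contains
$$\Psi=-\frac{\dot\lambda}{\lambda}xy+C\lambda^3e^{-\nu\int\lambda^{-2}dt}\,x\cos(y/\lambda),$$
in which the dressing is not a finite sum of plane waves.

We now add several eigenfunctions to one seed. Let $\kappa_j>0$, $C_j$ and $\delta_j$ be constants. With $\psi$ and $\mathbf n$ as in family (II), we have the solution

$$\Psi=\psi+\sum_{j=1}^N\frac{C_j}{|\mathbf n|^2}\,e^{-\nu\kappa_j^2\int|\mathbf n|^2dt}\cos(\kappa_j\mathbf n\cdot\mathbf x+\delta_j). \tag{8}$$

Family (IV) gives

$$\Psi=\sum_{j=1}^NC_je^{-\nu\kappa_j^2t}J_0(\kappa_jr). \tag{9}$$

In both cases the mutual brackets of the eigenfunctions vanish.

The eigenfunctions can also interact. Within the classical class of stream functions linear in one coordinate (see [10]), consider

$$\Psi=e^{\nu t}ye^{x}+\sum_{j=1}^Nc_j(t)e^{-jx}. \tag{10}$$

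This is a sum of eigenfunctions with eigenvalues $1,4,\dots,N^2$, and
$$\{\Psi,\Delta\Psi\}=-e^{\nu t}\sum_{j=2}^N(j^3-j)c_je^{-(j-1)x}.$$
Equation (1) therefore reduces to the triangular system
$$\dot c_j=\nu j^2c_j+\frac{(j+1)(j+2)}{j}\,e^{\nu t}c_{j+1},\qquad c_{N+1}=0 .$$
For instance, $\Psi=ye^x+6te^{-x}+e^{-2x}$ solves the Euler equation. The flows (10) grow exponentially. We next show that no interaction is possible at any smaller order of growth.

## 4. Two-dimensional flows with several eigenvalues

**Theorem 2.** *Let $N\ge2$, and let*
$$\Psi=\psi+F_1+\dots+F_N,\qquad\Delta\psi=\text{const},\qquad\Delta F_j=k_j(t)F_j$$
*on $I\times\mathbb R^2$, all functions being smooth and real. Assume that at each time the $k_j$ are distinct and nonzero, no $F_j$ vanishes identically, and*

$$|\Psi|\le Ce^{Cr^\gamma}\quad\text{for some }C>0,\ 0<\gamma<1. \tag{11}$$

*Then $\Psi$ satisfies Eq. (1) if and only if it is equivalent to (8) or (9).*

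The constants in (11) may depend on time in any way. By example (10), the theorem fails for $\gamma=1$, for every $N\ge2$ and every $\nu\ge0$.

Only necessity remains to be proved. We fix a time and take as test functions the compactly supported functions of Gevrey order $s$, where $1<s<1/\gamma$. Their Fourier transforms are $O(e^{-cr^{1/s}})$. Every function $u$ satisfying (11) therefore has a Fourier transform $\hat u$, which is an ultradistribution [14]. Supports, tensor products, convolutions and analytic changes of variables are handled as for distributions. For polynomial growth, ordinary distributions suffice.

Write $\operatorname{sp}u=\operatorname{supp}\hat u$. The complex-valued functions that satisfy (11) and have compact spectrum form a ring $\mathcal E$. It contains the polynomials and is closed under differentiation. For a unit vector $\ell$, put
$$H_\ell(u)=\max_{\xi\in\operatorname{sp}u}\ell\cdot\xi,\qquad H_\ell(0)=-\infty .$$
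The Titchmarsh–Lions theorem [15, Theorem 4.3.3] states that the convex hulls of the supports of compactly supported distributions add under convolution. It extends to ultradistributions on convolving both factors with a Gevrey mollifier whose support shrinks to the origin. Thus

$$H_\ell(uv)=H_\ell(u)+H_\ell(v),\qquad u,v\in\mathcal E. \tag{12}$$

Let $L_j=\Delta-k_j$. Since $\Delta^2L_1\cdots L_N\Psi=0$, we have $\Psi\in\mathcal E$. The functions $\psi$ and $F_j$ are obtained from $\Psi$ by applying polynomials in $\Delta$, so they also lie in $\mathcal E$. It follows that $\operatorname{sp}\psi\subset\{0\}$ and $k_j=-R_j^2$, where we may take $0<R_1<\dots<R_N=R$. The equation $(|\xi|^2-R_j^2)\hat F_j=0$ gives

$$F_j(\mathbf x)=\big\langle g_j,\ e^{iR_j\mathbf e(\alpha)\cdot\mathbf x}\big\rangle,\qquad\mathbf e(\alpha)=(\cos\alpha,\sin\alpha),$$

with an ultradistribution $g_j$ on the circle.

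With $\theta_j=k_jF_j$, Eq. (1) takes the form $\sum T_j+B=0$, where
$$T_j=\partial_t\theta_j+\{\psi,\theta_j\}-\nu k_j\theta_j,\qquad B=\sum_{i<j}(k_j-k_i)\{F_i,F_j\}.$$
Since $L_j^2\partial_t\theta_j=0$, applying $Q=\prod L_j^2$ removes the time derivatives:

$$Q\Big(B+\sum_j\{\psi,\theta_j\}\Big)=0. \tag{13}$$

The spectrum of $\{\psi,\theta_j\}$ lies on the circle $|\xi|=R_j$. Therefore

$$\operatorname{sp}B\subset\{|\xi|\le R\}. \tag{14}$$

Put $\Sigma=\operatorname{sp}F_N$ and $\Sigma'=\bigcup_{j<N}\operatorname{sp}F_j$. Both sets are symmetric about the origin. A point of either set is called *$\ell$-maximal* if it maximizes $\ell\cdot\xi$ on that set. The next lemma follows the idea of [12] that an outermost interaction cannot be cancelled.

**Lemma 2.** *Let $p\in\Sigma$ and $q\in\Sigma'$ be $\ell$-maximal, with $\ell\cdot p>\ell\cdot q$ and $p\cdot q\ge0$. Suppose that no other pair of $\ell$-maximal points of $\Sigma$ and $\Sigma'$ has the sum $p+q$. Let $q\in\operatorname{sp}F_j$. Then $p+q\notin\operatorname{sp}\{F_j,F_N\}$, and $q$ is parallel to $p$.*

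**Proof.** The point $p+q$ has only one representation in $(\Sigma\cup\Sigma')+\Sigma'$. Near this point, only the term $\{F_j,F_N\}$ contributes to $\hat B$. Since $|p+q|>R$, the first claim follows from (14).

Up to a nonzero constant, the Fourier transform of this term is the image of $(\xi\times\eta)\,g_N\otimes g_j$ under the map $(\xi,\eta)\mapsto\xi+\eta$ on the product of the two circles. If $p\times q\ne0$, this map is an analytic diffeomorphism near $(p,q)$, and the factor $\xi\times\eta$ does not vanish there. Then $p+q$ lies in the support of the image, contrary to the first claim. ∎

When the spectrum is not finite, the neighborhoods of parallel wave vectors can interact. They are treated in the next lemma. Its proof carries out the classical classification of isoparametric plane curves in a field of fractions modeled on Mikusiński's operational calculus [16].

**Lemma 3.** *Let $F,G\in\mathcal E$ be nonzero, with $\Delta F=kF$ and $\Delta G=\tilde kG$, where $k$ and $\tilde k$ are distinct and nonzero. Write $H=H_\ell$, and suppose that $H(\{F,G\})<H(F)+H(G)$. Then there is a nonzero vector field*
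$$X=c_0(x\partial_y-y\partial_x)+c_1\partial_x+c_2\partial_y,\qquad c_i\in\mathbb C,$$
*such that $H(XF)<H(F)$ and $H(XG)<H(G)$.*

**Proof.** By (12), $\mathcal E$ is an integral domain, and $H(u/v)=H(u)-H(v)$ extends $H$ to its field of fractions. We have $H(u+v)\le\max(H(u),H(v))$, and differentiation does not increase $H$. Hence
$$K=\{H\le0\}/\{H<0\}$$
is a field containing $\mathbb C[x,y]$, with commuting derivations $\partial_x,\partial_y$.

We first show that the constants of $K$ are the complex numbers. Let $w=u/v$, where $H(u)=H(v)=h$ and both first derivatives of $w$ satisfy $H\le-\varepsilon<0$. All higher derivatives of $w$ satisfy the same bound. The Leibniz rule for $u=wv$ then gives
$$H(v\,\partial^mu-u\,\partial^mv)\le2h-\varepsilon$$
for every partial derivative $\partial^m$ in $x,y$.

Let $V=\hat u(\xi)\hat v(\eta)-\hat v(\xi)\hat u(\eta)$, and let $\phi$ be a test function supported in $\{\zeta:\ell\cdot\zeta>2h-\varepsilon\}$. By the last inequality, $\phi(\xi+\eta)V$ annihilates every product $\xi^m(\xi+\eta)^n$, and hence every polynomial. It has compact support, so it vanishes. Thus $V=0$ where $\ell\cdot(\xi+\eta)>2h-\varepsilon$.

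Choose a test function $\chi$ supported in the half-plane $\ell\cdot\eta>h-\varepsilon/2$, with $\langle\hat v,\chi\rangle=1$. Pairing $V$ with $\chi(\eta)$ gives $\hat u=\langle\hat u,\chi\rangle\hat v$ in that half-plane. Hence $w$ equals the number $\langle\hat u,\chi\rangle$ in $K$.

Now consider $a=\nabla F/F$ and $b=\nabla G/G$ in $K^2$, with the bilinear dot product. Both are curl-free, and
$$\operatorname{div}a+a\cdot a=k,\qquad\operatorname{div}b+b\cdot b=\tilde k,\qquad a\times b=0 .$$
The element $\tau=a\cdot a$ is nonzero. Otherwise $a_2=\pm ia_1$, so that $\operatorname{div}a=\mp i\operatorname{curl}a=0$ and $k=0$. Thus $a$ and $a^\perp=(-a_2,a_1)$ form a basis of $K^2$. Put $P=a\cdot\nabla$ and $T=a^\perp\cdot\nabla$. Note that if $wa$ is curl-free, then $Tw=0$.

Write $b=\mu a$. Then $T\mu=0$, so $\nabla\mu=\mu_1a$, and $T\mu_1=0$. The equation for $b$ becomes
$$(\mu_1+\mu^2-\mu)\,\tau=\tilde k-k\mu .$$
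If the factor in parentheses were zero, we would have $\mu=\tilde k/k$, hence $\mu_1=0$ and $\mu^2=\mu$. This is impossible, so the factor is nonzero and $T\tau=0$.

The matrix $A=(\partial_ia_j)$ is symmetric, and $\nabla\tau=2Aa$. Hence $Aa=\sigma a$ with $T\sigma=0$. By symmetry $Aa^\perp=\rho a^\perp$, where $\rho=k-\tau-\sigma$, so $T\rho=0$. We have obtained
$$Pa=\sigma a,\qquad Ta=\rho a^\perp,\qquad[P,T]=(\sigma-\rho)T .$$
Applying the commutator to $a$ gives $P\rho=\rho(\sigma-\rho)$.

If $\rho=0$, the ratio of the components of $a$ is annihilated by $P$ and $T$, so $a$ is parallel to a constant complex vector. We take $X$ to be the translation orthogonal to that vector. If $\rho\ne0$, then $\mathbf x-a/\rho$ is annihilated by $P$ and $T$, so it is a point of $\mathbb C^2$. We take $X$ to be the rotation about that point. In both cases $XF/F=0$ and $XG/G=\mu\,XF/F=0$ in $K$, as required. ∎

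**Proof of Theorem 2.**

*Step 1: either $\Sigma$ is finite or $F_N$ is radial.* Let $p\in\Sigma$ and $\ell=p/R$. Then $p$ is the only $\ell$-maximal point of $\Sigma$. By symmetry, every $\ell$-maximal $q\in\Sigma'$ has $p\cdot q\ge0$. By Lemma 2, this point is unique and has the form
$$q(p)=c(p)\,p,\qquad0<c(p)<1 .$$
If $q(p)\in\operatorname{sp}F_j$, the same lemma gives $H_\ell(\{F_j,F_N\})<R_j+R$. Lemma 3 then provides a field $X$ with $p\notin\operatorname{sp}XF_N$ and $q(p)\notin\operatorname{sp}XF_j$. Near the polar angle of $p$, this means that
$$c_0g_n'+iR_n(c_1\cos\alpha+c_2\sin\alpha)g_n=0,\qquad n=j,N .$$
There are two possibilities.

- If $c_0=0$, the coefficient of $g_n$ has only simple zeros. Both $g_N$ and $g_j$ are then locally multiples of a delta function. In particular, $p$ is isolated in $\Sigma$ and $q(p)$ is isolated in $\Sigma'$.
- If $c_0\ne0$, then locally $g_N=C\exp(-iR\,\mathbf x_0\cdot\mathbf e(\alpha))$ with $C\ne0$ and $\mathbf x_0\in\mathbb C^2$. In particular, $\Sigma$ contains an arc around $p$.

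The set of nonisolated points of $\Sigma$ is thus both closed and open in the circle. If it is the whole circle, then $g_N$ is analytic, and the formula for it holds globally. Since $F_N$ is real, $|g_N(\alpha+\pi)|=|g_N(\alpha)|$, and so $\mathbf x_0$ is real. In this case

$$F_N=C'J_0(R|\mathbf x-\mathbf x_0|). \tag{15}$$

Otherwise $\Sigma$ is finite, and the first possibility holds at each of its points.

*Step 2: if $\Sigma$ is finite, then $\Sigma\cup\Sigma'$ lies on a line.* Suppose it does not. We choose $p\in\Sigma$, a vector $p'$, a point $q'$ maximizing $p'\cdot\xi$ on $\Sigma'$, and a direction $\ell_1$ strictly between $p$ and $p'$, as follows.

(a) If $\Sigma$ has at least four points, let $p,p'$ be neighboring points of $\Sigma$ with $p\cdot p'\ge0$, labeled so that $c(p)\le c(p')$. Let $q'=q(p')$, and let $\ell_1$ bisect the angle between $p$ and $p'$.

(b) If $\Sigma=\{\pm p\}$, take a nonzero $p'\perp p$ and any maximizer $q'$. Then $p'\cdot q'>0$. Changing the signs of both $p'$ and $q'$ if necessary, we may assume $p\cdot q'\ge0$. Take $\ell_1$ sufficiently close to the direction of $p'$.

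Put $q=q(p)$. In both cases $q'\ne q$, $p\cdot q'\ge0$ and $\ell_1\cdot q'\ge\ell_1\cdot q$.

Rotate $\ell$ from $p/R$ to $\ell_1$. Throughout, $\ell\cdot p>\ell\cdot q>0$ and $p$ is $\ell$-maximal in $\Sigma$. It is the only such point, except at $\ell=\ell_1$ in case (a), where $p'$ is also maximal.

Initially $q$ is the only $\ell$-maximal point of $\Sigma'$. This property is open in $\ell$, because $q$ is isolated, and it fails at $\ell_1$. At the first direction $\ell$ where it fails, both $q$ and some other point $q^*\in\Sigma'$ are maximal. Since $\ell\cdot q^*=\ell\cdot q$, the point $q^*$ is not parallel to $p$.

The vector $\ell$ is a positive combination of $p$ and $p'$. We have $\ell\cdot q^*\ge\ell\cdot q'$ and $p'\cdot q^*\le p'\cdot q'$, and therefore $p\cdot q^*\ge p\cdot q'\ge0$.

A second representation $p+q^*=p'+q^{**}$ by maximal points could occur only in case (a) with $\ell=\ell_1$. Maximality of $q$ would then give $c(p)=c(p')$. The inequalities $p\cdot\xi\le p\cdot q$ and $p'\cdot\xi\le p'\cdot q'$ would confine all maximal points of $\Sigma'$ to the segment $[q,q']$. This segment has length $c(p)|p-p'|$, whereas $|q^{**}-q^*|=|p-p'|$. So there is no second representation, and the pair $p,q^*$ contradicts Lemma 2.

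We conclude that when $\Sigma$ is finite,

$$F_N=C'\cos(p\cdot\mathbf x+\delta),\qquad\Sigma'\subset\mathbb Rp. \tag{16}$$

*Step 3: all the $F_j$ have the symmetry of $F_N$.* Let $X$ now be the rotation about $\mathbf x_0$ in case (15), and the translation perpendicular to $p$ in case (16). For every $u$ we have $\{u,F_N\}=w\,Xu$, where $w$ is a nonzero multiple of
$$\frac{J_1(R|\mathbf x-\mathbf x_0|)}{|\mathbf x-\mathbf x_0|}\qquad\text{or}\qquad\sin(p\cdot\mathbf x+\delta),$$
respectively. The spectrum of $w$ is the disc $|\xi|\le R$ in the first case and $\{\pm p\}$ in the second.

Suppose that some $XF_m\ne0$, and take the largest such $m$. Let $\ell$ be the direction of a point of $\operatorname{sp}XF_m$. In both cases $H_\ell(w)=R$, so (12) gives
$$H_\ell(\{F_m,F_N\})=R_m+R .$$
The brackets $\{F_i,F_j\}$ with $m<i<j$ vanish, since both functions are $X$-invariant. Every other term of $B$ has $H_\ell\le R_i+R_j<R_m+R$. Hence $H_\ell(B)=R_m+R$, contrary to (14). It follows that $XF_j=0$ for all $j$, and $B=0$.

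*Step 4: dependence on time.* The preceding steps apply at every time. With $B=0$, the terms $Q\{\psi,\theta_j\}$ in (13) have disjoint spectra, so each vanishes. For $i\ne j$ the symbol of $L_i$ is nonzero on $|\xi|=R_j$. Hence $L_j^2\{\psi,\theta_j\}=0$, and so $L_j^2T_j=0$. Since $\sum T_j=0$ and the $k_j$ are distinct, every $T_j$ vanishes.

Each $\theta_j$ therefore satisfies (3). Pass to a frame in which the seed is harmonic. Its complex velocity is entire, so $f''\equiv0$ by Lemma 1. After a further change of frame the velocity of the seed is $S(t)\mathbf x$, and each $\theta_j$ evolves by (6), with the same matrix $M$.

If (16) holds at some time, all the $\theta_j$ depend at that time on the same linear form, and (6) gives (8). Otherwise they are radial about a common center at every time. They then have no separating direction, so $S\equiv0$, and we obtain (9). ∎

## 5. Conclusion

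The dressing method yields exactly the four families of Theorem 1, for both inviscid and viscous fluids. The only potential flows that can be dressed are linear flows and a single point vortex carried by a uniform stream. In the whole plane, at any order of growth less than one, several eigenvalues add only parallel waves and concentric Bessel vortices.

Two problems remain. The first is to classify flows with several eigenvalues in an arbitrary domain, or with exponential growth. Example (10) shows that such a list must include interacting modes. The second concerns Remark 3, which gives only a necessary condition on the Neumann data. We have not determined which of those data are attained in a given domain.
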